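# The push-forward scheme for crowd models: sharp rates, sharp vision cones and singular repulsion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tosin and Frasca showed that, for Lipschitz nonlocal velocities and space and time steps with $h=o(\tau)$, any limit of the push-forward scheme is a weak solution. We show that no relation between the steps is needed, and that the worst-case error in every $W_p$, $p<\infty$, has exact order $\tau+h/\sqrt{h+\tau}$. The best attainable order is therefore $h^{2/3}$. For bounded densities the same bound holds with discontinuous, rotating vision cones. We also prove convergence with a rate for the unregularized repulsion $z/|z|^2$, which in the plane is the Coulomb force. The main tool for this is a $W_2$ stability inequality that needs no bound on the density, energy or particle separation of the approximating measure.

## 1. Previous results

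Consider
$$\partial_t\mu_t+\operatorname{div}(\mu_t\,v[\mu_t])=0,\qquad \mu_0=\bar\mu\in\mathcal P_1(\mathbb R^d).\tag{1}$$
A weak solution is a distributional solution in $C([0,T];\mathcal P_1)$.

Tosin and Frasca [TF] assume that $v$ is bounded, Lipschitz in $(x,\mu)$ and affine in $\mu$, and that $\bar\mu\in\mathcal P_2$. They prove existence and the conditional convergence theorem quoted above. Their prototype interactions, namely indicator functions of balls or sectors and repulsion of strength $1/|x-y|$, must be mollified before their theorems apply.

The strongest later results that I know of are the following.

* **The same scheme.** For regular velocities, Piccoli and Rossi [PR] prove uniqueness and a $W_1$ error $O(\tau+h/\tau)$, which is at best $O(h^{1/2})$. For convergence in $W_p$, $p>1$, they require $h\,2^{(1-1/p)T/\tau}\to0$.
* **Related schemes.** Delarue, Lagoutière and Vauchelet [DLV1, DLV2] prove order $1/2$ for upwind and forward semi-Lagrangian schemes under a CFL condition. Their velocity is either a given bounded one-sided Lipschitz field, or is generated by an even, Lipschitz, $\lambda$-convex potential. This excludes vision cones and singular repulsion.
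* **Well-posedness for rough kernels.** Inversi and Stefani [IS] treat continuous kernels under an Osgood condition. Colombo, Crippa and Spinolo [CCS] prove local well-posedness for BV kernels and show that blow-up can occur. Carrillo, Choi, Hauray and Salem [CCHS] prove weak–strong $W_1$ stability for kinetic models with sharp sensitivity regions.
* **Stability for singular kernels.** Loeper's $W_2$ estimate [L] requires both densities to be bounded. The Wasserstein estimates for particles in [H, HS] require a singularity weaker than Coulomb and conditions on the distances between particles. The Coulomb results in [D, S, JQWZ] use the modulated energy, which is not controlled by any Wasserstein distance.

## 2. Results

### Velocities

Let $K(z)=z/|z|^2$ with $K(0)=0$, and write $G\mu(x)=\int G(x,y)\,d\mu(y)$. We consider
$$v[\mu]=w[\mu]+G\mu+\kappa\,K*\mu,\qquad 0\le\kappa\le A,$$
with $\kappa=0$ if $d=1$. Here $A\ge1$ is a constant. Hypotheses (L) and (G1) are assumed throughout.

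**(L)** $|w|\le A$ and $|w[\mu](x)-w[\nu](y)|\le A(|x-y|+W_1(\mu,\nu))$.

**(G1)** $G$ is Borel and $|G|\le A$. There is a Borel function $\omega(x,y,r)\in[0,2A]$, nondecreasing in $r\ge0$, such that
$$|G(x',y')-G(x,y)|\le\omega(x,y,r)\quad\text{whenever } |x'-x|,\ |y'-y|\le r,$$
and $\int\omega(x,y,r)\,dy\le Ar$ for all $x$ and all $r\le1$.

Some statements also use:

**(G2)** $\int\omega(x,y,r)\,dx\le Ar$ for all $y$ and all $r\le1$.

The *Lipschitz case* is $G=0$, $\kappa=0$. It contains the setting of [TF]. In this case every weak solution is called *admissible*, and we set $\omega=0$ and $M=1$. In all other cases a weak solution is *admissible* if $\mu_t=\rho_t\,dx$ with $\rho_t\le M$ on $[0,T]$ for some $M\ge1$.

**Examples.** Let $U\subset B_R$ be a Borel set with
$$|\{z:\operatorname{dist}(z,\partial U)\le r\}|\le Cr\qquad(r\le1).\tag{2}$$
Balls, sectors and their finite unions qualify. Let $x\mapsto O_x$ be an $\ell$-Lipschitz field of rotations, and put $U_x=x+O_xU$. Section 3.1 verifies the following.

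* For Lipschitz $F$, the kernel $F(y-x)\mathbf 1_{U_x}(y)$ satisfies (G1). It satisfies (G2) if $\ell R<1$.
* If $U$ contains a ball about $0$, the singular kernel $\kappa K(x-y)\mathbf 1_{U_x}(y)$ gives a velocity of the above form. Again (G2) holds if $\ell R<1$.

### The scheme

Let $Q_i=ih+[-h/2,h/2)^d$ for $i\in\mathbb Z^d$, and let $t_0=0$, $t_{n+1}=t_n+\tau_n$. Define
$$m_i^0=\bar\mu(Q_i),\qquad m_i^{n+1}=h^{-d}\sum_j m_j^n\,|(Q_j+\tau_nu_j^n)\cap Q_i|,$$
$$\lambda^n=h^{-d}\sum_i m_i^n\mathbf 1_{Q_i}\,dx,\qquad \nu^n=\sum_i m_i^n\delta_{ih}.$$
The cell velocities are given by one of two rules:

* **(a)** $u_j^n=v[\lambda^n](x_j)$ with any $x_j\in Q_j$. This is exactly the scheme of [TF].
* **(b)** $u_j^n=v[\nu^n](jh)$. This is the same scheme with the interaction integral evaluated by the midpoint rule.

We define $W_p$ through couplings, so it can be finite even when the $p$-th moments are infinite. Constants $C$ depend only on $d,A,M,T$, and on $p$ or $\Lambda$ where these occur.

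### Statements

**Theorem 1 (exact order of the scheme).** Let $\kappa=0$, let $\mu$ be an admissible solution on $[0,T]$, and let $p<\infty$. For all $h,\tau\in(0,1]$, with $\tau_n=\tau$ and either rule,
$$\max_{n\tau\le T}W_p(\mu_{n\tau},\lambda^n)\le C\delta,\qquad \delta:=\tau+\frac h{\sqrt{h+\tau}}.$$
Conversely, let $h\le1/16$ and $\tau=1/N\le1/16$, and evaluate velocities at cell centres. Then there is a Lipschitz-case problem with $A=3$ and density at most $3$ on $[0,1]$ for which $W_1(\mu_1,\lambda^N)\ge c\,\delta$. Here $c>0$ is an absolute constant.

Since $W_p(\mu_t,\mu_s)\le C|t-s|$, the upper bound also holds for the linear time interpolation used in [TF]. Their theorem therefore holds without affinity, without a second moment, without the condition $h=o(\tau)$, and without assuming convergence. The choice $\tau\asymp h^{2/3}$ gives error $O(h^{2/3})$, and no choice gives a better worst-case order.

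For the next two theorems, the *regular case* means that $\kappa=0$, or $d\ge3$, or $d=2$ and $\operatorname{Lip}(K*\rho)\le M$. For a solution, the last condition is required for all $t\le T$. Put
$$\Omega(s)=s\ \text{ in the regular case},\qquad \Omega(s)=s\log(e+1/s)\ \text{ otherwise}.$$
In both cases $\Omega$ is increasing and concave, and $\Omega(s)\ge s$.

**Theorem 2 (stability inequality).** Assume (G2). Let $\mu=\rho\,dx$ and $\nu$ belong to $\mathcal P_1$, with $\rho\le M$ and $W:=W_2(\mu,\nu)<\infty$. If $\kappa>0$, assume $|K|*\nu\in L^2(\nu)$. Then every $W_2$-optimal coupling $(X,Y)$ of $\mu$ and $\nu$ satisfies
$$\mathbb E\,\langle X-Y,\ v[\mu](X)-v[\nu](Y)\rangle\le C\,\Omega(W^2).$$

The integrability assumption only makes the left side meaningful. It holds for all finitely supported measures and all measures on a lattice. The constant does not depend on $\nu$.

**Theorem 3 (singular repulsion).** Assume (G2) and $\kappa>0$. Let $\mu$ be an admissible solution on $[0,T]$.

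1. Use rule (b) with $h\le1$ and steps satisfying $\tau_n(1+\sup_j|u_j^n|)\le\Lambda h$, for any fixed $\Lambda$. For $t_n\le T$, in the regular case,
$$W_2(\mu_{t_n},\lambda^n)\le C\sqrt h.$$
Otherwise $W_2(\mu_{t_n},\lambda^n)\le C\,h^{\frac12\exp(-Ct_n)}$ for all sufficiently small $h$.
2. Let $\bar\mu\in\mathcal P_2$. Let $\nu_t=\frac1N\sum_i\delta_{x_i(t)}$, where the $x_i$ are absolutely continuous and $\dot x_i=v[\nu_t](x_i)$ a.e. In the regular case,
$$W_2(\mu_t,\nu_t)\le e^{Ct}\,W_2(\bar\mu,\nu_0).$$
Otherwise $W_2(\mu_t,\nu_t)\le W_2(\bar\mu,\nu_0)^{\exp(-Ct)}$ whenever the initial distance is sufficiently small.

The step condition in part 1 is the usual CFL condition for the computed velocity. Since $|u_j^n|\le3A/h$, the choice $\tau_n=h^2$ always satisfies it with $\Lambda=1+3A$.

**Theorem 4 (existence and uniqueness).**

1. In the Lipschitz case, (1) has a unique global solution for every $\bar\mu\in\mathcal P_1$.
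2. If $\bar\mu\in\mathcal P_1$ has a bounded density, an admissible solution exists locally in time and continues as long as its density stays bounded. It is unique if $\kappa=0$ or (G2) holds.
3. Let $d=2$ and let $v_{\rm d}$ be bounded and Lipschitz. Let $U=\{r\theta:\theta\in S^1,\ 0\le r<R(\theta)\}$ satisfy (2), where $R(\cdot)$ is Borel, bounded and bounded away from $0$. For
$$v[\mu](x)=v_{\rm d}(x)-\kappa\int_{x+U}\frac{y-x}{|y-x|^2}\,d\mu(y),$$
the solution in part 2 is global, and $\|\rho_t\|_\infty\le e^{t\|\operatorname{div}v_{\rm d}\|_\infty}\|\rho_0\|_\infty$. If $\rho_0$ and $\operatorname{div}v_{\rm d}$ are uniformly Hölder continuous, the regular case holds on every $[0,T]$, after enlarging $M$.

For example, take the planar model whose sensory region is a small disc together with a forward sector, with no mollification at all. For Hölder data the scheme converges at order $1/2$ on every finite time interval.

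### What is new

To my knowledge, Theorems 1–3 are new. Theorem 4 supplies the solutions to which they apply. Its first part is classical, and its second part overlaps with [CCS].

The interpretation of a scheme as a Markov chain comes from [DL, DLV1]. Bounding the oscillation of a kernel by the larger of two displacements comes from [CCHS]. The two further ingredients are:

* moments conditioned on the initial point, which handle rotating cones in every $W_p$;
* monotonicity of optimal couplings, which gives the singular part of the repulsion a favourable sign.

Three limitations should be noted. Outside the Lipschitz case, the exact solution must have a bounded density, so the results of [DLV1, DLV2] on concentrated solutions are not contained in ours. The singular kernel is treated only with rule (b). Finally, a sector with its apex at the agent is covered for bounded strengths such as $1/\max(|z|,\varepsilon)$, but the strength $1/|z|$ requires $0$ to be interior to $U$.

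## 3. Preliminaries

Put $B=2AM$. For a probability measure $\mu\le M\,dx$, (G1) and $\omega\le 2A$ give
$$\int\omega(x,y,r)\,d\mu(y)\le Br\qquad\text{for all }r\ge0.\tag{3}$$
Under (G2) the same bound holds for integration in $x$.

If $d\ge2$, then $\mu(\overline B_r(x))\le Cr^2$ for all $r$. Summing over dyadic annuli gives
$$\int_{|x-y|\le r}\frac{d\mu(y)}{|x-y|}\le Cr,\qquad
\int_{|x-y|>r}\frac{d\mu(y)}{|x-y|^2}\le C\log\Big(e+\frac1r\Big),\qquad
\int_{|x-y|>r}\frac{d\mu(y)}{|x-y|^3}\le\frac Cr.\tag{4}$$
Also,
$$\sup_x\int|x-y|^{-s}\,d\mu(y)\le C_s\qquad(0\le s<d).\tag{5}$$

### 3.1 The examples

Let $G(x,y)=F(y-x)\mathbf 1_U(z)$, where $z=O_x^{-1}(y-x)$. Move $x$ and $y$ by at most $r\le1$, and let $z'$ be the new value of $z$. If $z$ or $z'$ lies in $U$, then $|z|\le R+2$ and $|z-z'|\le c_0r$, where $c_0=2+\ell(R+2)$. So for $r\le 1$ we may take
$$\omega=Cr\,\mathbf 1_{\{|z|\le R+2\}}+C\,\mathbf 1_{\{\operatorname{dist}(z,\partial U)\le c_0r\}}.$$
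For $r>1$ take $\omega=2A$, with $A$ large. Then (2) gives (G1).

By (2), a maximal $r$-separated subset $\{z_k\}$ of $\partial U$ has $O(r^{1-d})$ points. If $\operatorname{dist}(z,\partial U)\le c_0r$, then $|x+O_xz_k-y|\le(c_0+1)r$ for some $k$. When $\ell R<1$, the map $x\mapsto x+O_xz_k$ multiplies distances by at least $1-\ell R$. For fixed $y$ and $k$, these points $x$ therefore form a set of diameter $O(r)$. Summing over $k$ gives (G2).

Finally, the function $K_\varepsilon(z)=z/\max(|z|,\varepsilon)^2$ is bounded and Lipschitz. If $B_\varepsilon\subset U$, then
$$K(x-y)\mathbf 1_{U_x}(y)=K(x-y)-K_\varepsilon(x-y)+K_\varepsilon(x-y)\mathbf 1_{U_x}(y).$$
The second term on the right goes into $w$ and the third into $G$.

### 3.2 Exact trajectories

**Lemma 5.** Let $\mu$ be admissible and put $b_t=v[\mu_t]$. Then $b$ is bounded and uniformly log-Lipschitz in $x$. Its flow $\Phi_t$ satisfies $\mu_t=(\Phi_t)_\#\bar\mu$ and
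$$|\Phi_{t+\tau}x-\Phi_tx-\tau\,b_t(\Phi_tx)|\le
\begin{cases}C\tau^2&\text{if }\kappa=0,\\ C\tau^{3/2}&\text{if }\kappa>0.\end{cases}\tag{6}$$

*Proof.* Boundedness follows from the hypotheses and (5). By (3), $G\mu_t$ is $B$-Lipschitz. For nonzero $z,z'$,
$$|K(z)-K(z')|=\frac{|z-z'|}{|z|\,|z'|}.\tag{7}$$
Split the integral for $K*\mu_t(x)-K*\mu_t(x')$ at $|x-y|=2|x-x'|$. Then (4) and (7) give the log-Lipschitz bound.

Trajectories are therefore unique. By the superposition principle [AGS, Theorem 8.2.1], a narrowly continuous probability solution of the continuity equation with a bounded Borel field is a mixture of integral curves. Hence $\mu_t=(\Phi_t)_\#\bar\mu$.

It remains to estimate $b_t(\Phi_tx)-b_s(\Phi_sx)$. Every trajectory moves by at most $C|t-s|$. By (L) and (3), the $w$ and $G$ parts change by at most $C|t-s|$. For the singular part, take the geometric mean of (7) and the bound $2/\min(|z|,|z'|)$:
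$$|K(z)-K(z')|\le\sqrt2\,|z-z'|^{1/2}\big(|z|^{-3/2}+|z'|^{-3/2}\big).$$
Insert $z=\Phi_tx-\Phi_ty$ and $z'=\Phi_sx-\Phi_sy$, and integrate against $\bar\mu(dy)$. By (5), the result is at most $C|t-s|^{1/2}$. Integration in time gives (6). ∎

### 3.3 Numerical trajectories

Write $u^n(jh)=u_j^n$. Let $Y_n$ have law $\nu^n$, and let $V_n$ be uniform on $Q_0$ and independent of the past. Then $Y_n+V_n$ has law $\lambda^n$. Let $Y_{n+1}$ be the centre of the cell containing $Y_n+V_n+\tau_nu^n(Y_n)$. By the definition of the scheme, $Y_{n+1}$ has law $\nu^{n+1}$.

Let $s$ be one coordinate of $\tau_nu^n(Y_n)/h$, and put $\theta=s-\lfloor s\rfloor$. That coordinate of $(Y_{n+1}-Y_n)/h$ equals $\lfloor s\rfloor+1$ with probability $\theta$ and $\lfloor s\rfloor$ otherwise. Its mean is $s$ and its variance is $\theta(1-\theta)\le\min(1,|s|)$. Thus
$$Y_{n+1}=Y_n+\tau_nu^n(Y_n)+\xi_n,$$
where
$$\mathbb E[\xi_n\mid\text{past}]=0,\qquad|\xi_n|\le\sqrt d\,h,\qquad
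\mathbb E[|\xi_n|^2\mid\text{past}]\le d\min\big(h^2,\ h\tau_n|u^n(Y_n)|\big).\tag{8}$$

## 4. Proof of Theorem 1

### Upper bound

We may assume $p\ge2$. Let $X_0$ have law $\bar\mu$ and put $X_n=\Phi_{n\tau}X_0$. Start the chain $Y_n$ at the centre of the cell containing $X_0$. Use the norm
$$\|Z\|_*=\operatorname{ess\,sup}\ \mathbb E\big[|Z|^p\mid X_0\big]^{1/p},$$
and set
$$S_n=|X_n-Y_n|+\sqrt d\,h,\qquad a_n=\|S_n\|_*\in(0,\infty).$$

Under either rule, the point where the velocity is evaluated lies within $S_n$ of $X_n$. The measure used to evaluate it is the law of $Y_n+V_n$ or of $Y_n$, and both of these also lie within $S_n$ of $X_n$.

Let primes denote an independent copy, and let $\mathbb E'$ denote expectation over that copy. By (L), (G1) and (3),
$$\begin{aligned}|b_{n\tau}(X_n)-u^n(Y_n)|&\le A(S_n+a_n)+\mathbb E'\,\omega\big(X_n,X_n',\max(S_n,S_n')\big)\\
&\le A(S_n+a_n)+BS_n+\sup_x\mathbb E\,\omega(x,X_n,S_n).\end{aligned}$$

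In the last term, $X_n$ and $S_n$ are dependent. However, $X_n$ is a function of $X_0$, and Chebyshev's inequality gives $\mathbb P(S_n>2^{j-1}a_n\mid X_0)\le4^{1-j}$ for $j\ge1$. Conditioning on $X_0$ and using (3),
$$\mathbb E\,\omega(x,X_n,S_n)\le\mathbb E\,\omega(x,X_n,a_n)+\sum_{j\ge1}4^{1-j}\,\mathbb E\,\omega(x,X_n,2^ja_n)\le5Ba_n.$$
Consequently
$$\|b_{n\tau}(X_n)-u^n(Y_n)\|_*\le Ca_n.\tag{9}$$

For martingale differences, the Burkholder–Rosenthal inequality [B, Theorem 21.1] states that
$$\mathbb E\Big|\sum\xi_k\Big|^p\le C\,\mathbb E\Big(\sum\mathbb E[|\xi_k|^2\mid\text{past}]\Big)^{p/2}+C\,\mathbb E\max_k|\xi_k|^p.$$
Apply it conditionally on $X_0$, using (8), $|u^k|\le2A$ and $n\le T/\tau$. This gives
$$\Big\|\sum_{k<n}\xi_k\Big\|_*\le C\min(h^2/\tau,\,h)^{1/2}+Ch\le C\delta.$$

Now sum the increments of $X_k-Y_k$ and use (6) and (9):
$$a_n\le C\delta+C\tau\sum_{k<n}a_k.$$
The discrete Gronwall lemma gives $a_n\le C\delta$. Since $W_p(\mu_{n\tau},\lambda^n)\le a_n$, the upper bound follows.

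### Lower bound

*The space error.* Put $q=\max(h,\tau)$ and $\theta=\tau/(2q)\le\frac12$. Take the constant velocity $\frac h{2q}e_1$. Then $Y_N-Y_0$ is $he_1$ times a binomial $(N,\theta)$ variable independent of $Y_0$. Its variance $\sigma^2=h^2N\theta(1-\theta)$ satisfies $h^2/(4q)\le\sigma^2\le1$.

Choose $k\in2\pi\mathbb N$ with $\pi/\sigma\le k\le\pi/\sigma+2\pi$. Then $k\le3\pi/\sigma$ and $kh\le2\pi\sqrt q+2\pi h\le\pi$. Take the initial density $1+\cos kx_1$ on $[0,1]^d$. The exact solution satisfies $|\int e^{ikx_1}d\mu_1|=\frac12$, whereas
$$\Big|\int e^{ikx_1}d\lambda^N\Big|\le\Big(1-4\theta(1-\theta)\sin^2\frac{kh}2\Big)^{N/2}\le e^{-2\sigma^2k^2/\pi^2}<\frac14.$$
The test function is $k$-Lipschitz, so
$$W_1(\mu_1,\lambda^N)\ge\frac1{4k}\ge\frac{h}{24\pi\sqrt{h+\tau}}.$$
If $\tau\le6h$, this is already at least $c\delta$.

*The time error.* Suppose $\tau>6h$. Take the velocity $-\max(-3,\min(x_1,3))\,e_1$, and let $\bar\mu$ be uniform on $[1,2]\times[0,1]^{d-1}$.

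Rounding $(1-\tau)y$ to an adjacent lattice point gives a point of $[0,y]$ whenever $y\ge0$ is a lattice point. So the first coordinate of $Y_n$ stays in $[0,3]$. By (8), its mean at step $N$ is at most $\frac32(1-\tau)^N+\frac h2$. The exact mean is $\frac3{2e}$. Since $(1-\tau)^N\le e^{-1-\tau/2}$,
$$W_1(\mu_1,\lambda^N)\ge\frac3{2e}\big(1-e^{-\tau/2}\big)-\frac h2\ge\frac\tau6-\frac h2\ge\frac\tau{12}.$$
One of the two examples therefore has error at least $c\delta$. ∎

## 5. Proof of Theorem 2

Let $(X',Y')$ be an independent copy of $(X,Y)$, and put
$$D=X-Y,\qquad D'=X'-Y',\qquad m=\max(|D|,|D'|).$$

By (L), the contribution of $w$ is at most $2AW^2$. By (3) and its counterpart under (G2), the contribution of $G$ is at most
$$\mathbb E[m\,\omega(X,X',m)]\le\mathbb E[|D|\,\omega(X,X',|D|)]+\mathbb E[|D'|\,\omega(X,X',|D'|)]\le2BW^2.$$

It remains to treat $K$, so assume $\kappa>0$ and $d\ge2$. Put
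$$Z=X-X',\qquad\tilde Z=Y-Y',\qquad\Delta=Z-\tilde Z=D-D'.$$
Since $K$ is odd,
$$\mathbb E\langle D,\ K*\mu(X)-K*\nu(Y)\rangle=\tfrac12\,\mathbb EJ,\qquad J:=\langle Z-\tilde Z,\ K(Z)-K(\tilde Z)\rangle.$$
All terms here are integrable, by (5) and the assumption on $\nu$. We split according to the event $\mathcal N=\{|Z|\le4m\}$.

**Step 1: near pairs.** An optimal coupling of finite quadratic cost is concentrated on a cyclically monotone set [V, Theorem 5.10]. Hence $\langle Z,\tilde Z\rangle\ge0$ almost surely. Since $K(z)$ is a nonnegative multiple of $z$ and $\langle z,K(z)\rangle\le1$,
$$J=\langle Z,K(Z)\rangle+\langle\tilde Z,K(\tilde Z)\rangle-\langle Z,K(\tilde Z)\rangle-\langle\tilde Z,K(Z)\rangle\le2.$$
This holds however close $Y$ and $Y'$ are. Moreover, by symmetry,
$$\mathbb P(\mathcal N)\le2\,\mathbb E\,\mu\big(\overline B_{4|D|}(X)\big)\le CW^2.\tag{10}$$
Thus $\mathbb E[J;\mathcal N]\le CW^2$.

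**Step 2: far pairs.** On $\mathcal N^c$ we have $|\Delta|\le2m<|Z|/2$. Taylor's formula gives
$$J\le\langle\Delta,\nabla K(Z)\Delta\rangle+Cm^3|Z|^{-3}.$$
By symmetry and the third bound in (4),
$$\mathbb E[m^3|Z|^{-3};\mathcal N^c]\le2\,\mathbb E\big[|D|^3|Z|^{-3};\,|Z|>4|D|\big]\le CW^2.$$
It remains to bound
$$P:=\mathbb E[\langle\Delta,\nabla K(Z)\Delta\rangle;\mathcal N^c].$$
The operator norm of $\nabla K(z)$ is $|z|^{-2}$, so
$$P\le8\,\mathbb E\big[|D|^2|Z|^{-2};\,|Z|>4|D|\big].$$
For $d\ge3$, (5) bounds this by $CW^2$. For $d=2$, (4) and Jensen's inequality bound it by
$$C\,\mathbb E\big[|D|^2\log(e+|D|^{-2})\big]\le CW^2\log(e+W^{-2}).$$
Only the planar regular case remains.

**Step 3: removing the logarithm.** Let $d=2$ and $\operatorname{Lip}(K*\rho)\le M$. Since $\nabla K$ is even,
$$P=2\,\mathbb E[\langle D,\nabla K(Z)(D-D')\rangle;\mathcal N^c].$$
Enlarge $\mathcal N^c$ to $\{|Z|>4|D|\}$. On the added set, $4|D|<|Z|\le4|D'|$, so the integrand has absolute value at most $|D'|/(2|Z|)$. Condition on $(X',Y')$ and use the first bound in (4). This shows that the enlargement changes the expectation by at most $CW^2$.

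Define
$$H_r=\nabla K\,\mathbf 1_{\{|z|>r\}},\qquad f(x)=\rho(x)\,\mathbb E[D\mid X=x].$$
Then $\|f\|_{L^2}^2\le MW^2$. Integrating out the primed variables gives
$$P\le CW^2+2\,\mathbb E\big\langle D,\ (H_{4|D|}*\rho)(X)\,D-(H_{4|D|}*f)(X)\big\rangle,\tag{11}$$
where the integrand is $0$ when $D=0$.

Let $\chi_r=\mathbf 1_{B_r}/(\pi r^2)$. Newton's theorem gives $K*\chi_r=z/\max(|z|,r)^2$. Differentiating,
$$H_r=\nabla(K*\chi_r)-\pi\chi_r\,I.\tag{12}$$
Hence $H_r*\rho=\chi_r*\nabla(K*\rho)-\pi(\chi_r*\rho)I$. Since $\rho\ge0$, it follows that
$$\langle D,(H_r*\rho)(X)\,D\rangle\le M|D|^2\qquad\text{for every }r>0.$$

Next, $K=\nabla\log|z|$, so its distributional gradient has Fourier multiplier $2\pi\,\xi\otimes\xi/|\xi|^2$. By (12),
$$H_r*f=\chi_r*g,\qquad\text{where}\quad\hat g=\pi\Big(2\frac{\xi\otimes\xi}{|\xi|^2}-I\Big)\hat f.$$
The matrix in parentheses is a reflection, so $\|g\|_{L^2}=\pi\|f\|_{L^2}$. Also $\sup_r|H_r*f|\le\mathcal Mg$, where $\mathcal M$ is the Hardy–Littlewood maximal operator. Since $\mathcal M$ is bounded on $L^2$,
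$$\mathbb E\big[|D|\,|(H_{4|D|}*f)(X)|\big]\le W\sqrt M\,\|\mathcal Mg\|_{L^2}\le CW^2.$$
Inserting both bounds in (11) gives $P\le CW^2$. ∎

## 6. Proof of Theorem 3

**Part 1.** Put $E_n=W_2^2(\mu_{t_n},\nu^n)$, so that $E_0\le dh^2$. At each step choose a new optimal coupling $(X,Y)$ of $\mu_{t_n}$ and $\nu^n$. Write $\tau=\tau_n$, $b=b_{t_n}(X)$ and $u=v[\nu^n](Y)$, and use the notation of Section 5.

The numerical velocity may be as large as $1/h$, so we first bound its mean. Since $\tilde Z\in h\mathbb Z^d$, we always have $|K(\tilde Z)|\le1/h$. On $\mathcal N^c$ we have $|K(\tilde Z)|\le2/|Z|$. By (5) and (10),
$$h\,\mathbb E|u|\le Ch+\kappa\,\mathbb P(\mathcal N)\le C(h+E_n).\tag{13}$$

Advance $X$ by the exact flow and $Y$ by the chain of Section 3.3. This couples $\mu_{t_{n+1}}$ and $\nu^{n+1}$, and the difference of the two variables is
$$D+\tau(b-u)+\mathcal R-\xi_n,\qquad|\mathcal R|\le C\tau^{3/2}.$$
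Here $\mathcal R$ is a function of $X$, and $\xi_n$ has mean zero given $(X,Y)$. Expanding the square and using (8),
$$\begin{aligned}E_{n+1}\le{}&E_n+2\tau\,\mathbb E\langle D,b-u\rangle+C\tau^{3/2}E_n^{1/2}+C\tau^2\\&+3\tau^2\,\mathbb E|u|^2+d\,h\tau\,\mathbb E|u|.\end{aligned}$$

Theorem 2 bounds the second term by $C\tau\,\Omega(E_n)$. The third term is at most $\tau E_n+C\tau^2$. The step condition gives $\tau\le\Lambda h$ and $\tau^2\,\mathbb E|u|^2\le\Lambda h\tau\,\mathbb E|u|$. Together with (13), these yield
$$E_{n+1}\le E_n+C_1\tau_n\big(\Omega(E_n)+h\big).$$

Let $y$ solve $y'=2C_1\Omega(y)$ with $y(0)=dh$. Since $\Omega$ is increasing and $\Omega(y)\ge y\ge h$, induction gives $E_n\le y(t_n)$.

In the regular case, $y(t)=dh\,e^{2C_1t}$. Otherwise $y'\le4C_1y\log(1/y)$ as long as $y\le1/e$. Hence $y(t)\le y(0)^{\exp(-4C_1t)}$ on $[0,T]$ when $y(0)$ is small enough. Finally, $W_2(\nu^n,\lambda^n)\le\sqrt d\,h$. This proves part 1.

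**Part 2.** The function $E(t)=W_2^2(\mu_t,\nu_t)$ is absolutely continuous. Fix a time at which it is differentiable and all the particle equations hold. Transport an optimal coupling at that time along the exact flow and the particle paths. By (6) and Theorem 2,
$$E'(t)\le2\,\mathbb E\langle X-Y,\ v[\mu_t](X)-v[\nu_t](Y)\rangle\le C\,\Omega(E(t)).$$
Integrating as in part 1 gives the result. ∎

## 7. Proof of Theorem 4

**Uniqueness.** By Theorem 1 or Theorem 3, any two admissible solutions with the same initial datum are limits of the same scheme, namely rule (b) with $\tau_n=h^2$. They therefore coincide.

**Part 1.** By (L), the map $X\mapsto w[X_\#\bar\mu](X)$ is bounded and Lipschitz on $L^1(\bar\mu;\mathbb R^d)$. Solve the corresponding ODE in this Banach space with $X_0=\mathrm{id}$. Then $\mu_t=(X_t)_\#\bar\mu$ solves (1).

**Part 2.** Let $\rho_0\le M_0$ with $M_0\ge1$, and let $\eta_\varepsilon\ge0$ be a standard even mollifier. The velocity
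$$v^\varepsilon[\mu]=w[\mu]+\eta_\varepsilon*G(\eta_\varepsilon*\mu)+\kappa\,K*\eta_\varepsilon*\mu$$
satisfies (L) with a constant depending on $\varepsilon$. Part 1 gives a solution $\mu^\varepsilon$. Its flow is bi-Lipschitz, so it has a bounded density $\rho^\varepsilon_t$. Put $M_\varepsilon(t)=\max(1,\|\rho_t^\varepsilon\|_\infty)$.

For $d\ge2$ we have $\operatorname{div}K\ge0$ in distributions. By (3), the $G$ term is $2AM_\varepsilon$-Lipschitz. Hence $\operatorname{div}v^\varepsilon[\mu_t^\varepsilon]\ge-3dAM_\varepsilon(t)$, and Liouville's formula gives
$$M_\varepsilon(t)\le M_0\exp\Big(3dA\int_0^tM_\varepsilon(s)\,ds\Big).$$
It follows that $M_\varepsilon\le2M_0$ on $[0,T_0]$, where $T_0=1/(6dAM_0)$.

On this interval the velocities are bounded and log-Lipschitz uniformly in $\varepsilon$, as in Lemma 5. The curves $\mu^\varepsilon$ are therefore equi-Lipschitz in $W_1$. Their first moments are uniformly integrable, because all mass moves a bounded distance. So a subsequence converges in $C([0,T_0];\mathcal P_1)$ to a curve $\mu$ with density at most $2M_0$.

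For uniformly bounded probability densities, narrow convergence implies convergence against every function in $L^1+L^\infty$. Apply this to $\eta_\varepsilon*\mu_t^\varepsilon$ and the functions $G(x,\cdot)$ and, if $\kappa>0$, $K(x-\cdot)$. Together with equicontinuity in $x$, it gives $v^\varepsilon[\mu_t^\varepsilon]\to v[\mu_t]$ locally uniformly for each $t$. We may thus pass to the limit in the weak formulation.

The time $T_0$ depends on the datum only through $M_0$. This gives the continuation statement.

**Part 3.** In polar coordinates,
$$b_t(x)=v_{\rm d}(x)-\kappa\int_{S^1}\int_0^{R(\theta)}\theta\,\rho_t(x+r\theta)\,dr\,d\theta.$$
Consequently, in distributions,
$$\operatorname{div}b_t=\operatorname{div}v_{\rm d}+2\pi\kappa(\rho_t-\mathcal S\rho_t),\qquad
\mathcal S\rho(x):=\frac1{2\pi}\int_{S^1}\rho(x+R(\theta)\theta)\,d\theta.$$

On an interval where $\rho_t\le M$, the field $b$ is thus log-Lipschitz with bounded divergence. Its flow and the inverse flow preserve null sets, and Liouville's formula holds:
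$$\rho_t(\Phi_tx)=q(t,x):=\rho_0(x)\exp\Big(-\int_0^t\operatorname{div}b_s(\Phi_sx)\,ds\Big)\quad\text{for a.e. }x.$$
To justify this, mollify $b$. The flows converge uniformly, their Jacobians are uniformly bounded above and below, and the divergences converge boundedly and in $L^1_{\rm loc}$. So the change-of-variables formula passes to the limit.

Therefore, almost everywhere,
$$\partial_tq=-q\,\big[\operatorname{div}v_{\rm d}(\Phi_tx)+2\pi\kappa\big(q-\mathcal S\rho_t(\Phi_tx)\big)\big].\tag{14}$$

*The density bound.* Put $n(t)=\|\rho_t\|_\infty$, $L=\|\operatorname{div}v_{\rm d}\|_\infty$ and $c=2\pi\kappa M$. Since $\mathcal S\rho_t\le n(t)$ and $0\le q\le n(t)\le M$, equation (14) gives
$$\partial_tq\le Ln(t)+c\,(n(t)-q).$$
Multiply by $e^{ct}$, integrate in time, and take the essential supremum in $x$:
$$e^{ct}n(t)\le n(0)+(L+c)\int_0^te^{cs}n(s)\,ds.$$
Gronwall's lemma gives $n(t)\le e^{Lt}n(0)$. This bound does not involve $M$, so the solution is global by part 2.

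*Regularity.* Suppose $\rho_0$ and $\operatorname{div}v_{\rm d}$ are $\beta$-Hölder. Constants may now depend on their Hölder norms. Fix $T$, and choose $\Gamma$ such that, for $t\le T$ and $|x-y|\le1/e$,
$$|b_t(x)-b_t(y)|\le\Gamma|x-y|\log(1/|x-y|).$$
For $0<r_0\le1/e$, let $r(t)=r_0^{\exp(\Gamma t)}$. It solves $r'=-\Gamma r\log(1/r)$. By comparison backward in time,
$$|\Phi_tx-\Phi_ty|<r(t)\quad\Longrightarrow\quad|\Phi_sx-\Phi_sy|<r(s)\ \text{ for all }s\le t.$$

Set
$$\psi(t)=\operatorname*{ess\,sup}_{|x-y|<r(t)}|\rho_t(x)-\rho_t(y)|.$$
The function $\mathcal S\rho_t$ is an average of translates of $\rho_t$, so its oscillation at scale $r(t)$ is also at most $\psi(t)$. Integrate (14) along two such trajectories and subtract. This gives
$$\psi(t)\le Cr_0^\beta+C\int_0^t\big(r_0^\beta+\psi(s)\big)\,ds,$$
and hence $\psi(t)\le Cr_0^\beta=C\,r(t)^{\beta\exp(-\Gamma t)}$.

Since $r_0$ is arbitrary, the densities $\rho_t$, $t\le T$, are bounded in $L^1\cap C^\gamma$ with $\gamma=\beta e^{-\Gamma T}$. The Newtonian potential of such a function has bounded second derivatives. Indeed,
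$$\nabla(K*\rho)=\pi\rho\,I+\mathrm{p.v.}\,\nabla K*\rho,$$
and $\nabla K$ has mean zero on circles and size $|z|^{-2}$. So the part $|z|\le1$ is bounded by the Hölder seminorm and the rest by the mass. Thus $\sup_{t\le T}\operatorname{Lip}(K*\rho_t)<\infty$, which is the regular case. ∎

## References

* [AGS] L. Ambrosio, N. Gigli, G. Savaré, *Gradient Flows in Metric Spaces and in the Space of Probability Measures*, 2nd ed., Birkhäuser, 2008.
* [B] D. L. Burkholder, Distribution function inequalities for martingales, *Ann. Probab.* 1 (1973).
* [CCHS] J. A. Carrillo, Y.-P. Choi, M. Hauray, S. Salem, Mean-field limit for collective behavior models with sharp sensitivity regions, arXiv:1510.02315.
* [CCS] M. Colombo, G. Crippa, L. V. Spinolo, On multidimensional nonlocal conservation laws with BV kernels, arXiv:2408.02423.
* [D] M. Duerinckx, Mean-field limits for some Riesz interaction gradient flows, *SIAM J. Math. Anal.* 48 (2016).
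* [DL] F. Delarue, F. Lagoutière, Probabilistic analysis of the upwind scheme for transport equations, *Arch. Ration. Mech. Anal.* 199 (2011).
* [DLV1] F. Delarue, F. Lagoutière, N. Vauchelet, Convergence order of upwind type schemes for transport equations with discontinuous coefficients, arXiv:1602.05746.
* [DLV2] F. Delarue, F. Lagoutière, N. Vauchelet, Convergence analysis of upwind type schemes for the aggregation equation with pointy potential, arXiv:1709.09416.
* [H] M. Hauray, Wasserstein distances for vortices approximation of Euler-type equations, *Math. Models Methods Appl. Sci.* 19 (2009).
* [HS] R. M. Höfer, R. Schubert, Propagation of chaos for first-order mean-field systems with non-attractive moderately singular interaction, arXiv:2509.14022.
* [IS] M. Inversi, G. Stefani, Lagrangian stability for a system of non-local continuity equations under Osgood condition, arXiv:2301.11822.
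* [JQWZ] N. Jiang, Z. Qiao, J. Wu, J. Zhang, Quantitative mean-field limits for repulsive Coulomb flows at bounded density and Riesz weak–strong stability, arXiv:2608.16655.
* [L] G. Loeper, Uniqueness of the solution to the Vlasov–Poisson system with bounded density, *J. Math. Pures Appl.* 86 (2006).
* [PR] B. Piccoli, F. Rossi, Transport equation with nonlocal velocity in Wasserstein spaces: convergence of numerical schemes, arXiv:1106.2555.
* [S] S. Serfaty, Mean field limit for Coulomb-type flows (appendix with M. Duerinckx), *Duke Math. J.* 169 (2020).
* [TF] A. Tosin, P. Frasca, Existence and approximation of probability measure solutions to models of collective behaviors, arXiv:1012.2395.
* [V] C. Villani, *Optimal Transport: Old and New*, Springer, 2009.
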